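\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\theoremstyle{definition}
\newtheorem{Theorem}{\indent \sc Theorem}[section]
\newtheorem{Proposition}[Theorem]{\indent \sc Proposition}
\newtheorem{Corollary}[Theorem]{\indent \sc Corollary}
\newtheorem{Lemma}[Theorem]{\indent \sc Lemma}
\newtheorem{Remark}[Theorem]{\indent \sc Remark}
\newtheorem{Definition}[Theorem]{\indent \sc Definition}

\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\HO}{\operatorname{H}}
\newcommand{\fil}{\operatorname{fil}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\sw}{\operatorname{sw}}
\newcommand{\cofib}{\operatorname{cofib}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Nb}{\overline{\mathcal{N}}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
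\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}
\title{On rigidity of \'etale hypercohomology with bounded ramification and values in $p$-adic \'etale Tate twists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(R,\m)$ be a henselian regular local ring of residue characteristic $p$ and $t$ any non-zero element of $R$. We prove, for all $n\geq 0$ and $r>0$, that the group of classes in $\HO^{n+1}(R[1/t],\T_r(n))$ with ramification bounded by $t$ depends only on the ring $R/t\m$ and the class of $t$, and does so functorially. The case $t=1$ is the rigidity theorem of Sakagaito and Antieau--Mathew--Morrow--Nikolaus. The residue field and the singularities of the divisor are arbitrary, and the result also holds for henselian pairs. As applications, we identify wildly ramified classes on semistable families with logarithmic Hodge--Witt cohomology classes, and we show that the value of a ramified class at a point depends only on an explicit truncation of the point.
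\end{abstract}

\section{Introduction}
We ask how much of a henselian regular ring is seen by \'etale hypercohomology in degree $n+1$ and weight $n$. We first recall the answer for unramified classes.

Fix a prime $p$ and an integer $r>0$. We write $\T_r(n)$ for the syntomic complex $\Z/p^r(n)$ of \cite[\S8]{BL}, which is defined on all schemes. It is $\mu_{p^r}^{\otimes n}$ where $p$ is invertible, and $W_r\Omega^n_{\log}[-n]$ on regular $\F_p$-schemes. On a semistable family it is the $p$-adic \'etale Tate twist of Sato \cite{Sato}, by Bhatt--Mathew \cite[Theorem 1.8]{BM}.

Let $R$ be a henselized local ring of a semistable family in mixed characteristic, with residue field $k$ of characteristic $p$. Sakagaito \cite[Theorem 1.4]{Sak} proved
\begin{equation}\label{sak}
\HO^{n+1}(R,\T_r(n))\simeq \HO^1(k,W_r\Omega^n_{\log}).
\end{equation}
By Antieau--Mathew--Morrow--Nikolaus \cite[Theorem 5.2]{AMMN}, this holds for all henselian local rings of residue characteristic $p$, and an analogue holds for henselian pairs. These results do not concern the much larger groups $\HO^{n+1}(R[1/t],\T_r(n))$, which contain wildly ramified classes. We extend rigidity to them, measuring ramification by a variant of Kato's condition \cite[\S2]{K}.

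\begin{Definition}\label{deffil}
Let $A$ be a ring, $t\in A$, and $\partial$ the boundary map to cohomology with supports in $V(t)$. We denote by
\[
\fil^n(A,t)=\fil_t\HO^{n+1}(A[1/t],\T_r(n))
\]
the group of those $\chi\in \HO^{n+1}(A[1/t],\T_r(n))$ such that
\[
\{1+tT\}\cup\partial\chi=0\quad\text{in }\HO^{n+3}_{V(t)}(A[T],\T_r(n+1)).
\]
The product is defined because $1+tT$ is invertible near $V(t)$.
\end{Definition}

For $t=1$ this is $\HO^{n+1}(A,\T_r(n))$. If $A$ is regular local, the condition can be tested in codimension one, and every class on $A[1/t]$ lies in $\fil_{t^m}$ for large $m$. If $A$ is a henselian discrete valuation ring with prime element $\pi$, then $\fil_{\pi^m}$ lies between the groups of classes of Swan conductor $\leq m-1$ and $\leq m$, like the non-logarithmic filtration of Matsuda \cite{Ma}. See Proposition \ref{codim} and Lemma \ref{swan}.

A \textit{pair} is a henselian pair $(S,J)$ with $p\in J$. A \textit{triple} $(S,J,s)$ is a pair with a non-zero-divisor $s\in S$. A \textit{morphism} $(R,I,t)\to(S,J,s)$ is a ring homomorphism sending $I$ into $J$ and $t$ into $sS^\times$. A \textit{congruence} $(R,I,t)\to(S,J,s)$ is a ring homomorphism
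\[
\phi\colon R/tI\to S/sJ
\]
sending $I/tI$ into $J/sJ$ and $t$ into the image of $sS^\times$. Morphisms induce congruences, but there are also invertible congruences between rings of different characteristics.

We call a ring \textit{ind-regular} if it is a filtered colimit of regular finitely generated $\Z$-algebras. Every regular local ring is ind-regular. So is every regular algebra of finite type over such a ring, and every henselization of these (Lemma \ref{ind}).

\begin{Theorem}(Rigidity, Theorem \ref{rig})\label{main}
Let $n\geq 0$. To every congruence $\phi\colon(R,I,t)\to(S,J,s)$ with $R$ ind-regular one can attach a homomorphism
\[
\phi^*\colon\fil_t\HO^{n+1}(R[1/t],\T_r(n))\to\fil_s\HO^{n+1}(S[1/s],\T_r(n))
\]
with the following properties.
\begin{enumerate}
\item[(1)] If $\phi$ is induced by a morphism, then $\phi^*$ is the usual pull-back.
\item[(2)] If $S$ is ind-regular and $\psi$ is a congruence with source $(S,J,s)$, then $(\psi\phi)^*=\psi^*\phi^*$.
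\item[(3)] If $u\in R^\times$ and $u'\in S^\times$ lifts $\phi(u)$, then $\phi^*(\{u\}\cup\chi)=\{u'\}\cup\phi^*\chi$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{iso}
Let $(R,\m)$ and $(R',\m')$ be henselian regular local rings of residue characteristic $p$, with non-zero elements $t$ and $t'$. An isomorphism $R/t\m\simeq R'/t'\m'$ sending $t$ to $t'$ induces an isomorphism
\[
\fil_t\HO^{n+1}(R[1/t],\T_r(n))\simeq\fil_{t'}\HO^{n+1}(R'[1/t'],\T_r(n)).
\]
\end{Corollary}

The case $t=t'=1$, $R'=k$ is (\ref{sak}). This unramified case, in the form of \cite{AMMN}, is an input to our proof. Let $R$ be as in (\ref{sak}), and let $\pi$ be a prime element and $e$ the absolute ramification index of the base. For $1\leq m<e$ we obtain
\begin{equation}\label{hw}
\fil_{\pi^m}\HO^{n+1}(R[1/p],\mu_{p^r}^{\otimes n})\simeq\fil_{\pi'^m}\HO^1(R'[1/\pi'],W_r\Omega^n_{\log})
\end{equation}
with $R'$ of characteristic $p$ (Corollary \ref{semi}). Theorem \ref{main} becomes false if the modulus $tI$ is replaced by $t$, if regularity is dropped, or if the degree is changed to $n$ or $n+2$ (Remark \ref{sharp}).

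For $n=0$ and $\dim R=1$, Corollary \ref{iso} is an abelian counterpart of Deligne's theorem on close local fields \cite{D}. Hattori \cite{Ha} extended that theorem to imperfect residue fields when the truncated ring is killed by $p$. Both work with finite coverings. Our main concern is $n\geq1$, which includes Brauer groups and has no such description. For normal crossing divisors in characteristic $p$, Kato's filtration is described by de Rham--Witt forms in \cite{KM1}.

The key step is to determine the image of the Gysin map in the first degree in which purity fails.

\begin{Theorem}(Purity, Theorem \ref{pur})\label{ipur}
Let $P$ and $R=P/(g)$ be regular rings of finite dimension, with $g$ a non-zero-divisor. Let $Z\subset\spec R$ be closed of codimension $\geq c$. Then the sequence
\[
0\to\HO^{n+c+1}_Z(R,\T_r(n))\to\HO^{n+c+3}_Z(P,\T_r(n+1))\to\HO^{n+c+4}_{Z\times\mathbb{A}^1}(P[T],\T_r(n+2))
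\]
is exact. The first map is the Gysin map and the second is $\{1+gT\}\cup{-}$.
\end{Theorem}

In lower degrees the Gysin map is bijective. For subschemes of the special fibre of a semistable family, purity in that range is \cite[Theorem 4.4.7]{Sato}; see also \cite{CS} for weight one. We prove the general form because we need it. The method, reduction modulo the class $v_1$, comes from \cite{BM}.

Theorem \ref{ipur} shows that $\partial\chi$, for $\chi\in\fil_t$, is in effect a class on the scheme $\spec(R/t)$. We use this to extend $\chi$ to a tubular neighbourhood of $\spec R$, of the kind introduced by Abbes--Saito \cite{AS}. Every congruence lifts to a morphism on this neighbourhood.

\begin{Theorem}(Evaluation, Theorem \ref{ev})\label{iev}
Let $X$ be a regular noetherian scheme, $D$ an effective Cartier divisor and $\chi\in\HO^{n+1}(X\setminus D,\T_r(n))$. Suppose that $\chi\in\fil^n(\mathcal{O}_{X,\eta},t_\eta)$ at each generic point $\eta$ of $D$ of characteristic $p$, where $t_\eta$ is an equation of $D$. Let $(S,\mathfrak{n})$ be a henselian local ring of residue characteristic $p$ and $s\in S$ a non-zero-divisor. Let $f,f'\colon\spec S\to X$ both pull $D$ back to the divisor of $s$.
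\begin{enumerate}
\item[(1)] We have $f^*\chi\in\fil^n(S,s)$.
\item[(2)] If $f\equiv f'$ modulo $s\mathfrak{n}$, then $f^*\chi=f'^*\chi$.
\item[(3)] If $S$ is regular and $f\equiv f'$ modulo $s$, then $f^*\chi-f'^*\chi$ comes from $\HO^{n+1}(S,\T_r(n))$.
\end{enumerate}
\end{Theorem}

For $n=1$, a smooth scheme over a ring of $p$-adic integers, and points with values in finite extensions, results of this kind are due to Bright--Newton \cite[Theorem A]{BN}. They also prove a converse, which we do not treat. See \cite{KM2} for local fields of characteristic $p$.

\subsection*{Notations}
Schemes are quasi-compact and quasi-separated, and supports have quasi-compact complement. Regular rings are noetherian. Cohomology is \'etale hypercohomology. Quotients and tensor products of complexes are derived, and $D^{\geq d}$ is the category of complexes with no cohomology in degrees $<d$. For a function $g$ on $Y$ we write $Y/g$ for its zero scheme and $\cl(g)\in\HO^2_{V(g)}(Y,\T_r(1))$ for its cycle class. Up to a universal sign, $\cl(g)=\partial\{g\}$. We put $\cl(g_1,\dots,g_a)=\cl(g_1)\cup\dots\cup\cl(g_a)$. For a ring homomorphism $f$, the map $f^*$ is pull-back along $\spec f$. We often omit obvious pull-backs.

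\section{Gysin maps}
In this section we construct Gysin maps for principal divisors and bound the cohomology of their cofibres.

\subsection{Review on syntomic cohomology}
We use the following facts.
\begin{enumerate}
\item[(S1)] The complexes $\Z_p(n)$, $n\in\Z$, form a sheaf $\Z_p(*)$ of graded $E_\infty$-rings, and $\T_r(n)=\Z_p(n)/p^r$. Cohomology with values in $\T_r(n)$ commutes with filtered colimits of rings (\cite[\S8.4]{BL}).
\item[(S2)] For a noetherian pair $(A,I)$, the map $\HO^{n+1}(A,\T_r(n))\to\HO^{n+1}(A/I,\T_r(n))$ is bijective, and $\HO^{n+2}(A,\T_r(n))=0$ (\cite[Theorems 5.1, 5.2]{AMMN}).
\item[(S3)] There is a class $v_1\in\HO^0(\Z,\T_1(p-1))$ such that inverting $v_1$ in $R\Gamma(Y,\T_1(*))$ gives $R\Gamma(Y[1/p],\mu_p^{\otimes *})$ (\cite[Construction 2.7, Theorem 5.1]{BM}).
\end{enumerate}
Let $\Delta$ be absolute prismatic cohomology and $\overline{\Delta}$ Hodge--Tate cohomology. Let $\N^j$ be the $j$-th Nygaard graded piece of $\Delta/p$, and put $\V(m)=\overline{\Delta}\{m\}/p$.
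\begin{enumerate}
\item[(N1)] The functor $A\mapsto\N^*(A)$ to graded $E_\infty$-rings preserves derived tensor products and localizations. We have $\N^0(A)=A/p$ and $\N^1(A)=L_{A/\Z}/p\,[-1]$. The module $\N^*(A[T])$ is free over $\N^*(A)[T]$ on $1$ and $dT\in\HO^1(\N^1)$ (\cite[\S5.5]{BL}, \cite[\S3]{BM}).
\item[(N2)] For a non-zero-divisor $g\in A$ there is a natural fibre sequence of graded $\N^*(A)$-modules
\[
\N^{*-1}(A/g)[-1]\to\N^*(A)/g\to\N^*(A/g)
\]
(\cite[\S3]{BM}). It is the base change of the case $A=\Z[g]$. In that case it is the filtration by degree in $g$ of the middle term, which has basis $1,dg$.
\item[(N3)] There is a class $\theta\in\HO^0(\N^p(\Z))$ such that the divided Frobenius identifies $\V(*)$ with $\N^*[1/\theta]$ (\cite[Proposition 2.6]{BM}). Put $\Nb^j=\cofib(\theta\colon\N^{j-p}\to\N^j)$. For a field $k$ of characteristic $p$ we have $\N^j(k)=(\tau_{\leq j}\Omega^\bullet_k)/p$, and $\theta$ acts up to a unit by the inclusion of truncations (\cite[\S8]{BMS}). Hence $\Nb^j(k)\in D^{\geq j-p}$.
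\item[(N4)] The class $v_1$ generates the Hodge--Tate ideal in $\Delta\{p-1\}/p$. It lies in the $p$-th Nygaard step, with leading term $\theta$. The Nygaard filtration induces a multiplicative filtration $\Fil^j\V(m)$ with graded pieces $\Nb^j$. This is a filtration by $\mathcal{O}$-modules, and a function $f$ acts on the graded piece $\Nb^j$ as $f^p$ (\cite[\S2.2, Constructions 3.1, 3.3]{BM}). It is complete on regular schemes (\cite[Theorem 4.15]{BM}).
\end{enumerate}
Both $\T_r(*)$ and $\N^*$ satisfy the projective bundle formula, and both send the blow-up square of a regular immersion to a cartesian square (\cite[\S9.1, \S9.4]{BL}).

\begin{Lemma}\label{modv}
Put $\Sy(m)=\cofib(v_1\colon\T_1(m-p+1)\to\T_1(m))$. There is a fibre sequence, linear over $\Z_p(*)$,
\[
\Sy(m)\to\N^m\times_{\V(m)}\Fil^m\V(m)\to\Nb^m,
\]
where the second map is the difference of the two projections.
\end{Lemma}
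\begin{proof}
Since $v_1$ is invertible on $\mu_p^{\otimes *}$, the complex $\Sy(m)$ depends only on the $p$-adic completion. So it is the equalizer of the divided Frobenius and the canonical map
\[
(\mathrm{Nyg}^{\geq m}\Delta\{m\})/(p,v_1)\rightrightarrows\Delta\{m\}/(p,v_1)=\V(m).
\]
On $p$-torsion free quasiregular semiperfectoid rings all these objects are discrete. By (N4) the source is $\N^m\times_{\Nb^m}\Fil^m\V(m)$. The divided Frobenius factors through the first projection, and the canonical map through the second. Thus $\Sy(m)$ is the fibre product of $\N^m$ and $\Fil^m\V(m)$ over $\Nb^m\times\V(m)$, compatibly with products. This extends to all rings by descent and left Kan extension.
\end{proof}

\subsection{Construction}
Gysin maps for regular immersions are constructed by Tang \cite{T1,T2}. We give an explicit special case of the construction by blowing up, in order to read off its naturality.

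A \textit{theory} over a ring $P$ is a Zariski sheaf $E=E(*)$ of graded $\Z_p(*)$-modules on $P$-schemes which satisfies the projective bundle formula for $\PP^1$. Theories form a stable $\infty$-category. It contains $\T_r(*)$, $\N^*$, $\Nb^*$, $\Sy(*)$, $\V(*)$ and each $\Fil^{*+i}\V(*)$. We write $\Gamma_ZE$ for the theory with supports in $Z$, and $\Gamma_gE$ if $Z=V(g)$. We put
\[
E\langle-1\rangle(n)=E(n-1)[-2],\qquad NE(Y)=\cofib(E(Y)\to E(\mathbb{A}^1_Y)).
\]

Let $g$ be a function on $Y$. Let $M_g\subset\PP^1\times\PP^1\times Y$ be the flat $Y$-scheme $u_0v_1=g\,u_1v_0$. It has sections $\sigma_0=\{u_0=v_0=0\}$ and $\sigma_\infty=\{u_1=v_1=0\}$. Using the first projection, put
\[
C_gE(Y)=\cofib(E(\PP^1_Y)\to E(M_g)).
\]
This vanishes if $g$ is invertible. Fix once a homotopy between the maps $0^*$ and $\infty^*$ on the free module $\Z_p(*)(\PP^1_\Z)$. By the projective bundle formula it gives a natural null-homotopy of $\sigma_0^*-\sigma_\infty^*$ on $E(\PP^1_Y)$. So $\sigma_0^*-\sigma_\infty^*$ induces a map
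\[
\gamma_g\colon C_gE(Y)\to\Gamma_gE(Y),\qquad\text{and we put}\quad Q_gE(Y)=\cofib(\gamma_g).
\]
For $g\in P$ the functor $Q_g$ is an exact endofunctor on theories. It preserves $\N^*$-module structures.

The subscheme $\{u_0=g=0\}$ of $M_g$ is $\PP^1_{Y/g}$. Restriction to it gives a map $C_gE(Y)\to E\langle-1\rangle(Y/g)$, which we normalize by $c_1(\mathcal{O}(-1))\mapsto1$. We call $E$ \textit{excisive} if this map is an equivalence whenever $g$ is a non-zero-divisor on $Y$. For such $g$ the scheme $M_g$ is the blow-up of $\PP^1_Y$ along $\{u_0=g=0\}$. Hence $\T_r(*)$ and $\N^*$ are excisive. If $E$ is excisive, so are $\Gamma_ZE$ and $Q_hE$, because their values on $Y$ are built from the values of $E$ on flat $Y$-schemes.

\begin{Lemma}\label{gys}
Let $E$ be excisive and $g$ a non-zero-divisor on $Y$.
\begin{enumerate}
\item[(1)] The map $\gamma_g\colon E\langle-1\rangle(Y/g)\to\Gamma_gE(Y)$ is natural in $E$ and in $(Y,g)$. In particular $\gamma_g(\beta|_{Y/g}\cup\alpha)=\beta\cup\gamma_g\alpha$ for syntomic classes with supports.
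\item[(2)] The composite of restriction to $Y/g$ with $\gamma_g$ is the product with $\cl(g)$.
\item[(3)] If $(g,h)$ and $(h,g)$ are regular sequences, then $\gamma_g\gamma_h=\gamma_h\gamma_g$.
\item[(4)] For a variable $T$ we have $Q_TE(Y[T])\simeq NE(Y)[-1]$, naturally in $Y$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) holds by construction. For (2), let $\epsilon$ be the class, with supports, of the exceptional divisor of $M_g$. It restricts to $c_1(\mathcal{O}(-1))$ on that divisor. So $\beta\mapsto\epsilon\cup\beta$ lifts the restriction map to $\Gamma_gE(M_g)$. Now $\sigma_0^*\epsilon=\cl(g)$ and $\sigma_\infty^*\epsilon=0$.

For (3), apply the naturality of $\gamma_g$ to the map of theories $\gamma_h\colon C_hE\to\Gamma_hE$. For (4), note that $\Gamma_TE(Y[T])$ is the fibre of $E(\PP^1_Y)\to E(\PP^1_Y\setminus 0)$. By (2), $\gamma_T$ maps its source isomorphically onto the summand $E\langle-1\rangle(Y)$ of $E(\PP^1_Y)$. So its cofibre is the fibre of $E(Y)\to E(\PP^1_Y\setminus0)$.
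\end{proof}

\begin{Lemma}\label{QN}
If $g$ is a non-zero-divisor on $Y$, there is a fibre sequence of $\N^*(Y)$-modules, natural in $Y$,
\[
\N^*(Y/g)[-1]\to Q_g\N^*(Y)\to\Gamma_g\N^*(Y).
\]
\end{Lemma}
\begin{proof}
By (N1) and Lemma \ref{gys}(1), all terms and $\gamma_g$ are obtained by base change from $Y=\spec\Z[g]$. Put $\A=\N^*(\Z[g])$, $\A_1=\A/g$ and $\A_0=\N^*(\Z)$. By (N2) we have a composite
\[
\delta\colon\A_0\langle-1\rangle\to\A_1[-1]\to\Gamma_g\A
\]
of maps with cofibres $\A_0[-1]$ and $\Gamma_g\A$. It suffices to show that $\gamma_g$ is a unit multiple of $\delta$.

The $\A_0$-algebra $\A_1$ is free on $1,dg$, and the coefficient of $dg$ defines a perfect pairing on it. Therefore, as $\A_1$-modules,
\[
R\mathrm{Hom}_{\A}(\A_1,\Gamma_g\A)\simeq\A_1[-1]\simeq R\mathrm{Hom}_{\A_0}(\A_1,\A_0\langle-1\rangle).
\]
By adjunction, the group of homotopy classes of $\A$-linear maps $\A_0\langle-1\rangle\to\Gamma_g\A$ is $\HO^0(\N^0(\Z))=\F_p$. The map $\delta$ is non-zero: in weight one it is the inclusion of the $g$-torsion into $\Omega^1_{\F_p[g^{\pm1}]}/\Omega^1_{\F_p[g]}$. The map $\gamma_g$ is non-zero because $\gamma_g(1)$ maps to $c_1(\mathcal{O}(1))$ on $\PP^1_\Z$.
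\end{proof}

\subsection{Vanishing}
Let $(R,\m)$ be a regular local ring of dimension $c$ and residue characteristic $p$. Let $g_1,\dots,g_a$, with $a\geq0$, be part of a regular system of parameters. For a theory $E$ over $R$ put
\[
LE=\Gamma_{\m}Q_{g_1}\cdots Q_{g_a}E.
\]

\begin{Lemma}\label{coh}
We have $L\Nb^j(R)\in D^{\geq j-p+c}$ for all $j$.
\end{Lemma}
\begin{proof}
First let $a=0$. The case $c=0$ is (N3). If $c>0$, choose $g\in\m\setminus\m^2$. By (N2), the fibre of multiplication by $g$ on $\Gamma_\m\Nb^j(R)$ is an extension of $\Gamma_\m\Nb^j(R/g)[-1]$ and $\Gamma_\m\Nb^{j-1}(R/g)[-2]$. It lies in $D^{\geq j-p+c}$ by induction on $c$. So $g$ is injective on the cohomology of $\Gamma_\m\Nb^j(R)$ in degrees $<j-p+c$. These groups are $g$-power torsion, hence zero.

If $a>0$, let $L'$ be the functor for $g_1,\dots,g_{a-1}$. By Lemma \ref{QN}, $L\Nb^j(R)$ is an extension of $L'\Nb^j(R)$ and $L'\Nb^j(R/g_a)[-1]$. We conclude by induction on $a$.
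\end{proof}

Put $U=T^{-1}$ and consider the functors
\[
\Theta_1E=LE(R),\qquad\Theta_2E=LE(R[T]),\qquad\Theta_3E=\Gamma_ULE(R[U])[1].
\]
Put $A_1=R$, $A_2=R[T]$ and $A_3=R[U]$. Restriction to $R[T^{\pm1}]$ followed by the boundary map gives $\Theta_2\to\Theta_3$. By (N1) and Lemma \ref{coh}, $\Theta_i\Nb^j\in D^{\geq j-p+c}$ for all $i,j$. Fix $m$, and put $d=m-p+c$ and $H_j=\HO^{j-p+c}(\Theta_1\Nb^j)$. Then (N1) gives
\begin{equation}\label{poly}
\begin{aligned}
\HO^d(\Theta_2\Nb^m)&=H_m[T]\oplus H_{m-1}[T]\,dT,\\
\HO^d(\Theta_3\Nb^m)&=\frac{H_m[U^{\pm1}]}{H_m[U]}\oplus\frac{H_{m-1}[U^{\pm1}]}{H_{m-1}[U]}\,dU.
\end{aligned}
\end{equation}
The last part of the next lemma is a familiar argument for Cartier modules (cf.\ \cite{BB}).

\begin{Lemma}\label{cart}
Let $\Theta=\Theta_i$. Then $\Theta\Sy(m)\in D^{\geq d}$, and the map $\HO^d(\Theta\Sy(m))\to\HO^d(\Theta\Nb^m)$ induced by either projection is injective. If $z$ is in its image, $f\in A_i$ and $f^pz=0$, then $fz=0$.
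\end{Lemma}
\begin{proof}
The complex $\Theta E$ is a finite extension of shifted values of $E$ on open subschemes of products, over $A_i$, of copies of $\PP^1$ and distinct $M_{g_l}$. These schemes are regular. Hence $\Theta$ commutes with filtered colimits, and the filtration $\Theta\Fil^\bullet\V(m)$ is complete. By (N4), $\Theta\Fil^j\V(m)\in D^{\geq j-p+c}$. By (N3), the cofibre of $\N^m\to\V(m)$ has an exhaustive filtration with graded pieces $\Nb^{m+lp}$, $l\geq1$. So $\Theta$ sends this cofibre to $D^{\geq d+p}$. It follows that
\[
\lambda\colon\HO^d(\Theta\Fil^m\V(m))\to\HO^d(\Theta\Nb^m),\qquad\mu\colon\HO^d(\Theta\N^m)\to\HO^d(\Theta\V(m))
\]
are injective. It also follows, by Lemma \ref{modv}, that $\Theta\Sy(m)\in D^{\geq d}$ and that $\HO^d(\Theta\Sy(m))$ injects into the source of $\lambda$. This proves the first two claims.

A class in $\HO^d(\Theta\Sy(m))$ gives elements $z'$ and $z''$ in the sources of $\lambda$ and $\mu$. Both map to $z$, and they have the same image in $\HO^d(\Theta\V(m))$. If $f^pz=0$, then $\lambda(fz')=0$, so $fz'=0$. Hence $\mu(fz'')=0$, so $fz''=0$ and $fz=0$.
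\end{proof}

\begin{Proposition}\label{van}
For every $n\in\Z$ the following hold.
\begin{enumerate}
\item[(1)] $L\T_r(n)(R)\in D^{\geq n+c}$.
\item[(2)] $NL\T_r(n)(R)\in D^{\geq n+c+1}$.
\item[(3)] If $a\geq1$, then $L\T_r(n)(R)\in D^{\geq n+c+1}$.
\end{enumerate}
\end{Proposition}
\begin{proof}
By d\'evissage we may take $r=1$. Since $p\in\m$, (S3) gives $L\T_1(*)[1/v_1]=0$. So $L\T_1(n)$ is the colimit of the fibres of the powers of $v_1$ on it. It therefore has an exhaustive increasing filtration with graded pieces
\begin{equation}\label{pieces}
L\Sy(n+l(p-1))[-1],\qquad l\geq1.
\end{equation}
By Lemma \ref{cart}, the value of the $l$-th piece on $R$ lies in $D^{\geq n+c+(l-1)(p-1)}$. This proves (1).

For (2) it suffices, by (\ref{pieces}), to show that $NL\Sy(m)(R)\in D^{\geq d+1}$. This complex is a direct summand of $\Theta_2\Sy(m)$. So we must show that a class $y\in\HO^d(\Theta_2\Sy(m))$ which vanishes at $T=0$ is zero. Let $z$ be its image in the first group of (\ref{poly}). The image of $z$ in the second group is killed by a power of $U$, hence by $U$ (Lemma \ref{cart}). Since $T^idT=-U^{-i-2}dU$, this forces $z=z_1T$ with $z_1\in H_m$. The same applies to the pull-back of $y$ by $T\mapsto T^2$, whose image is $z_1T^2$. Thus $z_1=0$, and $y=0$ by Lemma \ref{cart}.

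For (3), put $E=Q_{g_2}\cdots Q_{g_a}\T_1(*)$, and let $(R',\m')$ be the local ring of $R[T]$ at $(\m,T)$. Since $R'/(T-g_1)=R$, the map $\gamma_{T-g_1}$ gives a fibre sequence
\[
L\T_1(n)(R)[-2]\to\Gamma_{\m'}Q_TE(n+1)(R')\to\Gamma_{\m'}Q_{T-g_1}Q_TE(n+1)(R').
\]
The middle term lies in $D^{\geq n+c+3}$ by Lemma \ref{gys}(4) and (2). The last term lies in $D^{\geq n+c+2}$ by (1) for $R'$. So the first term lies in $D^{\geq n+c+3}$.
\end{proof}

\begin{Corollary}\label{glob}
Let $P$ be a regular ring of finite dimension and $Z\subset\spec P$ closed of codimension $\geq c$. Then $\Gamma_ZN\T_r(n)(P)\in D^{\geq n+c+1}$. If $a\geq1$ and $g_1,\dots,g_a$ is part of a regular system of parameters at every point of $Z$, then also
\[
\Gamma_ZQ_{g_1}\cdots Q_{g_a}\T_r(n)(P)\in D^{\geq n+c+1}.
\]
\end{Corollary}
\begin{proof}
By (S1) and the coniveau filtration, we may assume that $P$ is local and $Z$ is the closed point. If its residue characteristic is $p$, apply Proposition \ref{van}. Otherwise both complexes vanish, by homotopy invariance and by absolute purity \cite{F} together with Lemma \ref{gys}(2).
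\end{proof}

\section{$\T_r(n)$ with bounded ramification}
\subsection{Purity}
Let $A$ be a ring and $\alpha\in\HO^q_Z(A,\T_r(n))$. Let $\Ann(\alpha)$ be the set of $h\in A$ which vanish at every point of $Z$ and satisfy
\[
\{1+hT\}\cup\alpha=0\quad\text{in }\HO^{q+1}_{Z\times\mathbb{A}^1}(A[T],\T_r(n+1)).
\]
Elements of $\Ann(\alpha)$ also annihilate pull-backs of $\alpha$ and products of $\alpha$ with other classes. By definition, $\chi\in\fil^n(A,t)$ if and only if $t\in\Ann(\partial\chi)$.

\begin{Lemma}\label{ann}
\begin{enumerate}
\item[(1)] An element $h$ vanishing on $Z$ lies in $\Ann(\alpha)$ if and only if $\cl(U+h)\cup\alpha=\cl(U)\cup\alpha$ on $A[U]$, with supports in $Z\times0$. In that case $\cl(f+h)\cup\alpha=\cl(f)\cup\alpha$ for all $f\in A$.
\item[(2)] $\Ann(\alpha)$ is an ideal, and $h\in\Ann(\cl(h))$ for all $h\in A$.
\end{enumerate}
\end{Lemma}
\begin{proof}
On $\PP^1_A$ we have $1+hT=(U+h)/U$. So the boundary of $\{1+hT\}\cup\alpha$ at $T=\infty$ is $\pm(\cl(U+h)-\cl(U))\cup\alpha$. If this vanishes, then $\{1+hT\}\cup\alpha$ extends to $\PP^1_A$. It is then constant by the projective bundle formula, and it is zero at $T=0$. This proves the equivalence. Substituting $f$ for $U$ gives the rest of (1).

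By (1), $\Ann(\alpha)$ is closed under sums. By the substitution $T\mapsto fT$ it is closed under multiplication by $f\in A$. Finally, over $\Z[h]$ we have $\{1+hT\}\cup\gamma_h(1)=\gamma_h(\{1\})=0$.
\end{proof}

\begin{Theorem}\label{pur}
Let $P$ be a regular ring of finite dimension. Let $g=(g_1,\dots,g_a)$ be a regular sequence such that all $P/(g_1,\dots,g_i)$ are regular, and put $R=P/(g)$. Let $Z\subset\spec R$ be closed of codimension $\geq c$. Then
\[
\gamma_g=\gamma_{g_1}\cdots\gamma_{g_a}\colon\HO^q_Z(R,\T_r(n))\to\HO^{q+2a}_Z(P,\T_r(n+a))
\]
is bijective for $q\leq n+c$. For $q=n+c+1$ it is injective, its image is $\{\beta\mid(g)\subset\Ann(\beta)\}$, and $\Ann(\gamma_g\alpha)$ is the inverse image of $\Ann(\alpha)$.
\end{Theorem}
\begin{proof}
By induction we may take $a=1$. By Corollary \ref{glob}, the complex $\Gamma_ZQ_g\T_r(n+1)(P)$ lies in $D^{\geq n+c+3}$. This gives bijectivity and injectivity.

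Let $q=n+c+1$. For $h\in P$ vanishing on $Z$ we have
\[
\{1+hT\}\cup\gamma_g\alpha=\gamma_g(\{1+hT\}\cup\alpha).
\]
The map $\gamma_g$ on the right is injective, by what we just proved for $P[T]$ and weight $n+1$. This gives the claim on $\Ann(\gamma_g\alpha)$. In particular $g\in\Ann(\gamma_g\alpha)$.

Conversely, let $\beta\in\HO^{n+c+3}_Z(P,\T_r(n+1))$ with $g\in\Ann(\beta)$. We must show that its image $\bar\beta\in\HO^{n+c+3}_Z(P,Q_g\T_r(n+1))$ is zero. Identify $P$ with $P[T]/(T)$ and with $P[T]/(T-g)$. By Lemmas \ref{gys}(2) and \ref{ann}, we have, with supports in $Z\times0$,
\[
\gamma_{T-g}\beta=\cl(T-g)\cup\beta=\cl(T)\cup\beta=\gamma_T\beta.
\]
So $\gamma_{T-g}\beta$ maps to zero in the cohomology of $Q_T\T_r(n+2)$. By naturality, $\bar\beta$ is in the kernel of
\[
\gamma_{T-g}\colon\HO^{n+c+3}_Z(P,Q_g\T_r(n+1))\to\HO^{n+c+5}_{Z\times0}(P[T],Q_T\T_r(n+2)).
\]
This kernel is a quotient of $\HO^{n+c+4}_{Z\times0}(P[T],Q_{T-g}Q_T\T_r(n+2))$. That group vanishes by Corollary \ref{glob}, since $Z\times0$ has codimension $\geq c+2$.
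\end{proof}

\begin{Lemma}\label{GL}
\begin{enumerate}
\item[(1)] For any ring $A$, any $h\in A^b$ and $u\in\mathrm{GL}_b(A)$, we have $\cl(uh)=\cl(h)$.
\item[(2)] In Theorem \ref{pur}, suppose that $(g)$ lies in the Jacobson radical of $P$ and $q\leq n+c+1$. Then $\gamma_g$ depends only on the ideal $(g)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) It suffices to treat the universal case $\mathrm{GL}_b\times\mathbb{A}^b$ over $\Z$. By Theorem \ref{pur}, the group containing the two classes is free over $\Z/p^r$ on $\cl(h)$. Restricting to $u=1$ shows that they are equal.

(2) Here generating regular sequences may be permuted, and all partial quotients are regular. The map $\gamma_g$ is invariant under permutations by Lemma \ref{gys}(3). By definition it is unchanged if a multiple of $g_i$ is added to $g_j$ with $i<j$. So it is invariant under elementary matrices.

Any other generating regular sequence is $ug$ with $u\in\mathrm{GL}_a(P)$. Let $w=(w_1,\dots,w_a)$ be variables, and localize $P[w]$ at $1+(g,w)$. The matrix $\operatorname{diag}(u^{-1},u)$ is a product of elementary matrices, so $\gamma_{u^{-1}w}\gamma_{ug}=\gamma_w\gamma_g$. By (1) and Lemma \ref{gys}(2) we have $\gamma_{u^{-1}w}=\gamma_w$. This map is injective by Theorem \ref{pur}.
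\end{proof}

\subsection{Pull-back of boundary classes}
Let $(R,I)$ be a pair and $x=(x_i)$ a finite family in $R$. Let $P_x$ be the henselization of the polynomial ring $\Z[X_i]$ along the inverse image of $I$. It is regular of finite dimension, and the kernel of $P_x\to R$ lies in its Jacobson radical. We call $x$ a \textit{frame} if $P_x\to R$ is surjective with kernel generated by a regular sequence $g$. We denote the length of $g$ by $a_x$. A pair or triple is \textit{framed} if its ring is regular and has a frame. Maps of pairs out of a framed pair commute with filtered colimits.

Adding an element $x_0$ to a frame gives a frame. Indeed, the new kernel is $(X_0-\xi,g)$, where $\xi\in P_x$ lifts $x_0$.

\begin{Lemma}\label{ind}
\begin{enumerate}
\item[(1)] A regular algebra of finite type over a regular local ring is ind-regular, and so are its localizations and henselizations.
\item[(2)] A triple whose ring is ind-regular is a filtered colimit of framed triples.
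\end{enumerate}
\end{Lemma}
\begin{proof}
A ring is a filtered colimit of members of a class of finitely generated rings if and only if every map to it from a finitely generated ring factors through a member. Ind-regularity passes to retracts, smooth algebras and filtered colimits. Every regular local ring is a filtered colimit of regular local rings essentially of finite type over $\Z$ (Popescu \cite{P}), and hence is ind-regular.

We recall a device of Elkik \cite{E}. Let $A=B[X]/K$ with $A$ and $B$ regular, and choose $M$ with $K/K^2\oplus M$ finite free. Then $A'=\operatorname{Sym}_A(K/K^2)=A[Y]/(M)$ is regular and has $A$ as a retract. Its conormal module in $B[X,Y]$ is $(K/K^2\oplus M)\otimes A'$, which is free.

(1) By this device we may assume that the algebra is $A=P/(g)$, where $P$ is regular and ind-regular, and $g$ is part of a regular system of parameters at each point of $\spec A$. Write $P=\varinjlim P_\lambda$ with $P_\lambda$ regular and finitely generated, and descend $g$. Linear independence in a cotangent space can be tested after applying a local homomorphism. So $A_\lambda=P_\lambda/(g)$ is regular along the image of $\spec A$. Its singular locus is closed, say $V(f_1,\dots,f_l)$, and the $f_i$ generate the unit ideal of $A$. Thus $A_\lambda\to A$ factors through the regular ring $A_\lambda[Z_1,\dots,Z_l]/(\sum f_iZ_i-1)$.

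(2) By the device with $B=\Z$, the ring is a filtered colimit of regular quotients of polynomial rings with free conormal module. Their henselizations along the inverse images of the given ideal are framed. The given non-zero-divisor descends to elements $t_\lambda$. The idempotent of the components on which $t_\lambda$ vanishes maps to zero in the colimit. So we may remove these components, which preserves frames.
\end{proof}

For a framed triple $(R,I,t)$ put
\[
G^n(R,t)=\{\alpha\in\HO^{n+2}_{V(t)}(R,\T_r(n))\mid t\in\Ann(\alpha)\}.
\]
By (S2) we have an exact sequence
\begin{equation}\label{loc}
\HO^{n+1}_{V(t)}(R,\T_r(n))\to\HO^{n+1}(R,\T_r(n))\to\fil^n(R,t)\xrightarrow{\partial}G^n(R,t)\to0.
\end{equation}
For a frame $x$, let $\fa_x$ be the kernel of $P_x\to R/t$, and write $\gamma_x=\gamma_g$ (Lemma \ref{GL}). Theorem \ref{pur} gives
\begin{equation}\label{kash}
\gamma_x\colon G^n(R,t)\xrightarrow{\sim}\{\beta\in\HO^{n+2+2a_x}_{V(\fa_x)}(P_x,\T_r(n+a_x))\mid\fa_x\subset\Ann(\beta)\}.
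\end{equation}
Adding $x_0$ to the frame multiplies $\gamma_x$ by $\cl(X_0-\xi)$, by Lemma \ref{gys}(2).

Put $\bar R=R/(tR\cap I)$. Let $(R',I',t')$ be another framed triple. Let $f\colon\bar R\to\bar R'$ be a homomorphism sending $I$ into $I'$ and $t$ into $t'\bar R'$. Every congruence induces such a map. A \textit{chart} for $f$ consists of
\begin{itemize}
\item a frame $x$ of $R$;
\item a frame $x'$ of $R'$ with a specified subfamily lifting $f(x)$, which gives a map $P_x\to P_{x'}$;
\item a sequence $h$ of $a_{x'}-a_x$ elements of $P_{x'}$ with $\fa_{x'}=\fa_xP_{x'}+(h)$.
\end{itemize}
We call $f$ \textit{admissible} if it has a chart. For $\alpha\in G^n(R,t)$, the class $\cl(h)\cup\gamma_x\alpha$ is then annihilated by $\fa_{x'}$, by Lemma \ref{ann}(2). So (\ref{kash}) defines $f^!\alpha\in G^n(R',t')$ by
\begin{equation}\label{shriek}
\gamma_{x'}(f^!\alpha)=\cl(h)\cup\gamma_x\alpha.
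\end{equation}

\begin{Proposition}\label{pull}
\begin{enumerate}
\item[(1)] The map $f^!$ does not depend on the chart.
\item[(2)] A composite of admissible maps is admissible, and $(f'f)^!=f'^!f^!$.
\item[(3)] If $f$ is induced by a morphism of triples, then $f$ is admissible and $f^!$ is the usual pull-back.
\end{enumerate}
\end{Proposition}
\begin{proof}
(1) First fix $x$ and $x'$. The module $\fa_{x'}/\fa_{x'}^2$ is free of rank $a_{x'}+1$, so its generators $(g,t,h)$ form a basis; here $t$ denotes a lift to $P_x$. Hence two choices of $h$ differ, modulo $\fa_x$, by a matrix which is invertible near $V(\fa_{x'})$. By Lemma \ref{ann}(1), Lemma \ref{GL}(1) and excision, they give the same class.

Two charts have a common enlargement, obtained by concatenating the frames. It is reached from either one by steps of two kinds.

In the first kind we add an element to $x'$, with lift $\xi'\in P_{x'}$, and we add $X_0-\xi'$ to $h$. Both sides of (\ref{shriek}) are multiplied by $\cl(X_0-\xi')$.

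In the second kind we add $x_0$ to $x$ and a lift of $f(x_0)$ to $x'$, and we keep $h$. Let $\xi\in P_x$ and $\xi'\in P_{x'}$ lift the new elements. The two sides of (\ref{shriek}) are multiplied by $\cl(X_0-\xi')$ and by $\cl(X_0-\xi)$. Since $\xi-\xi'\in\fa_{x'}$, the results agree by Lemma \ref{ann}(1).

(2) After enlarging, we have charts $(x,x',h)$ for $f$ and $(x',x'',h')$ for $f'$. Then $(x,x'',(h,h'))$ is a chart for $f'f$, and the claim follows from (\ref{shriek}).

(3) Choose $x'$ containing the image of $x$, and let $g$ generate the kernel of $P_x\to R$. The ring $R_1=P_{x'}/(g)$ is a henselization of a polynomial ring over $R$, so it is regular. The conormal module $C$ of $R_1\to R'$ is therefore projective, and $C\oplus R'^{a_x}$ is free of rank $a_{x'}$. After adding $a_x$ elements to $x'$ we may assume that $C$ is free. Lift a basis to a sequence $h$ in $P_{x'}$. Then $(g,h)$ is a regular sequence generating the kernel of $P_{x'}\to R'$, and $(x,x',h)$ is a chart. By Lemmas \ref{GL}(2) and \ref{gys},
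\[
\gamma_{x'}(\alpha|_{R'})=\gamma_g\gamma_h(\alpha|_{R'})=\gamma_g(\cl(h)\cup\alpha|_{R_1})=\cl(h)\cup\gamma_x\alpha.\qedhere
\]
\end{proof}

\subsection{Rigidity}
Let $(R,I,t)$ be a framed triple. Choose a frame $x$, write $R=P/(g_1,\dots,g_a)$ with $P=P_x$, and lift $t$ to $P$. Let $P[y]^h$ be the henselization of $P[y_1,\dots,y_a]$ along the ideal generated by the $y_i$ and the inverse image of $I$. We define the \textit{tube}
\[
\tilde R=P[y]^h/(g_1-ty_1,\dots,g_a-ty_a).
\]
The sequence $(g-ty,y)$ generates the same ideal as $(g,y)$. So it is part of a regular system of parameters at every maximal ideal of $P[y]^h$. Hence $\tilde R$ is regular, $\tilde R/(y)=R$, and $t$ is a non-zero-divisor of $\tilde R$. We obtain a triple $(\tilde R,\tilde I,t)$ with frame $(x,y)$.

Setting $y=0$ gives a morphism $\rho\colon\tilde R\to R$. Since $g_i\in t\tilde I$, the map $P\to\tilde R$ induces a congruence $\kappa$ from $R$ to $\tilde R$, and $\rho\kappa=\mathrm{id}$. The congruence $\kappa$ is admissible, with $h$ empty.

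\begin{Lemma}\label{ext}
For $\chi\in\fil^n(R,t)$ there is a unique $\tilde\chi\in\fil^n(\tilde R,t)$ with
\[
\partial\tilde\chi=\kappa^!\partial\chi\qquad\text{and}\qquad\rho^*\tilde\chi=\chi.
\]
\end{Lemma}
\begin{proof}
Compare the sequences (\ref{loc}) for $\tilde R$ and $R$ by $\rho^*$. On the second terms $\rho^*$ is bijective by (S2). On the first terms it is surjective. Indeed, by Theorem \ref{pur} and Lemma \ref{gys}(1), the maps $\gamma_{g-ty}$ and $\gamma_g$ identify it with
\[
\HO^{n+1+2a}_{V(g,t)}(P[y]^h,\T_r(n+a))\to\HO^{n+1+2a}_{V(g,t)}(P,\T_r(n+a)),
\]
which has a section.

By Proposition \ref{pull} we have $\rho^*\kappa^!\partial\chi=\partial\chi$. So any lift of $\kappa^!\partial\chi$ can be corrected by a class in $\HO^{n+1}(\tilde R,\T_r(n))$ to satisfy both conditions. Two solutions differ by the image of a class $\eta\in\HO^{n+1}(\tilde R,\T_r(n))$ such that $\rho^*\eta$ comes from cohomology with supports in $V(t)$. By the first paragraph, so does $\eta$. Hence the two solutions are equal.
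\end{proof}

\begin{Theorem}\label{rig}
There are homomorphisms $\phi^*$ with the properties stated in Theorem \ref{main}.
\end{Theorem}
\begin{proof}
\textit{Step 1: definition for framed $R$.} Let $\phi$ be a congruence to $(S,J,s)$. Lifting the elements $\phi(x_i)$ to $S$ gives a map of pairs $\Phi\colon P\to S$ which lifts $\phi$. Then $\Phi(t)\in sS^\times$ and $\Phi(g_i)\in sJ$. Since $s$ is a non-zero-divisor, $\Phi$ extends uniquely to a morphism
\[
\tilde\Phi\colon\tilde R\to S,\qquad y_i\mapsto\Phi(g_i)/\Phi(t).
\]
We have $\tilde\Phi\kappa=\phi$. We put $\phi^*\chi=\tilde\Phi^*\tilde\chi\in\fil^n(S,s)$. This is additive in $\chi$.

\textit{Step 2: maps between tubes.} Let $\phi$ be a congruence to a framed triple $R'$, with data $P',\tilde R',\rho',\kappa'$. Let $\Phi'\colon P\to P'$ be a map of pairs lifting $\phi$. The composite $P\to\tilde R'$ lifts $\kappa'\phi$. By Step 1 it extends to a morphism $\Psi\colon\tilde R\to\tilde R'$ with $\Psi\kappa=\kappa'\phi$. Put $\chi'=(\rho'\Psi)^*\tilde\chi$. We claim that
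\begin{equation}\label{tubes}
\Psi^*\tilde\chi=\widetilde{\chi'}.
\end{equation}
By Proposition \ref{pull}, $\phi=\rho'\Psi\kappa$ is admissible and $\partial\chi'=\phi^!\partial\chi$. By the same proposition,
\[
\partial\Psi^*\tilde\chi=(\Psi\kappa)^!\partial\chi=\kappa'^!\phi^!\partial\chi=\kappa'^!\partial\chi'.
\]
So (\ref{tubes}) follows from the uniqueness in Lemma \ref{ext}.

\textit{Step 3: independence of choices.} Take two sets of choices in Step 1, with frames $x_1,x_2$ and lifts $\Phi_1,\Phi_2$. Let $P'$ belong to the concatenated frame. The maps $\Phi_i$ define a lift $\Xi\colon P'\to S$ of $\phi$. Apply Step 2 to the identity of $R$ and to $P_{x_i}\to P'$. By uniqueness of extensions, $\rho'\Psi=\rho$ and $\tilde\Xi\Psi=\tilde\Phi_i$. By (\ref{tubes}), both definitions of $\phi^*\chi$ agree with the one given by $\Xi$.

\textit{Step 4: the properties for framed triples.} If $\phi$ comes from a morphism $f$, we may take $\tilde\Phi=f\rho$. This gives (1).

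For (2), take $\phi$ as in Step 2, so that $\chi'=\phi^*\chi$. Let $\Xi$ be a lift of $\psi$ defined on $P'$. Then $\tilde\Xi\Psi$ extends the lift $\Xi\Phi'$ of $\psi\phi$. By (\ref{tubes}),
\[
(\psi\phi)^*\chi=\tilde\Xi^*\Psi^*\tilde\chi=\tilde\Xi^*\widetilde{\chi'}=\psi^*\phi^*\chi.
\]

For (3), choose the frame with $x_0=u$, and take $\Phi(X_0)=u'$. By the projection formula, $\{X_0\}\cup\tilde\chi$ satisfies the conditions of Lemma \ref{ext} for $\{u\}\cup\chi$. Now apply $\tilde\Phi^*$.

\textit{Step 5: the general case.} Let $R$ be ind-regular. A \textit{model} of $\chi\in\fil^n(R,t)$ is a morphism $\iota$ from a framed triple $(R_0,I_0,t_0)$, together with $\chi_0\in\fil^n(R_0,t_0)$ such that $\iota^*\chi_0=\chi$. By (S1), $\fil^n$ commutes with filtered colimits. So by Lemma \ref{ind}(2) models exist, and any two map to a third. Put $\phi^*\chi=(\phi\iota)^*\chi_0$. By Step 4 this is independent of the model, additive, and satisfies (1) and (3).

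To prove (2) we may assume that $R$ is framed. Then $(\tilde\Phi,\tilde\chi)$ is a model of $\phi^*\chi$, and $\tilde\chi=\kappa^*\chi$ by definition. By Step 4,
\[
\psi^*\phi^*\chi=(\psi\tilde\Phi)^*\kappa^*\chi=(\psi\tilde\Phi\kappa)^*\chi=(\psi\phi)^*\chi.\qedhere
\]
\end{proof}

Corollary \ref{iso} follows by applying Theorem \ref{rig} to the given isomorphism and its inverse.

\section{Applications}
We first relate Definition \ref{deffil} to conductors of discrete valuations.

\begin{Proposition}\label{codim}
Let $R$ be a regular ring of finite dimension, $t$ a non-zero-divisor and $\chi\in\HO^{n+1}(R[1/t],\T_r(n))$. Then $\chi\in\fil^n(R,t)$ if and only if $\chi\in\fil^n(R_{\mathfrak p},t)$ for all primes $\mathfrak p$ of height one containing $t$ and $p$.
\end{Proposition}
\begin{proof}
Necessity is clear. The class $\{1+tT\}\cup\partial\chi$ vanishes at $T=0$, so it lies in the summand $\HO^{n+3}_{V(t)}(R,N\T_r(n+1))$. Under the condition it vanishes at every generic point of $V(t)$, since $N\T_r(n+1)=0$ where $p$ is invertible. So it comes from $\HO^{n+3}_Z(R,N\T_r(n+1))$ for some $Z$ of codimension $\geq2$. This group is zero by Corollary \ref{glob}.
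\end{proof}

By excision, $R_{\mathfrak p}$ may be replaced by its henselization. Let $O$ be a henselian discrete valuation ring of residue characteristic $p$, with prime element $\pi$. Let $O[T]^h$ be the henselization of $O[T]$ along $\pi$. Kato's Swan conductor $\sw(\chi)$ is the least $m\geq0$ such that $\{1+\pi^{m+1}T\}\cup\chi=0$ on $O[T]^h[1/\pi]$. It is always finite (\cite[\S2]{K}, see also \cite[\S2.1]{BN}).

\begin{Lemma}\label{swan}
Let $m\geq1$ and $\chi\in\HO^{n+1}(O[1/\pi],\T_r(n))$. Then
\[
\sw(\chi)\leq m-1\ \Longrightarrow\ \chi\in\fil^n(O,\pi^m)\ \Longrightarrow\ \sw(\chi)\leq m.
\]
\end{Lemma}
\begin{proof}
By excision, $\chi\in\fil^n(O,\pi^m)$ means that $\{1+\pi^mT\}\cup\chi$ extends to a class $\eta\in\HO^{n+2}(O[T]^h,\T_r(n+1))$. This gives the first implication. The endomorphisms $T\mapsto\pi T$ and $T\mapsto0$ of $O[T]^h$ agree modulo $\pi$, so they agree on $\eta$ by (S2). This gives the second.
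\end{proof}

\begin{Corollary}\label{semi}
Let $B$ be a discrete valuation ring of mixed characteristic $(0,p)$, with prime element $\pi$, residue field $k_0$ and absolute ramification index $e$. Let $1\leq m<e$, put $B'=k_0[[\pi']]$, and fix an isomorphism $B/\pi^{m+1}\simeq B'/\pi'^{m+1}$ sending $\pi$ to $\pi'$. Let $A$ be a regular flat $B$-algebra of finite type, for example a semistable one.
\begin{enumerate}
\item[(1)] Let $R$ be the henselization of $A$ at a prime containing $\pi$. There is a flat henselian regular local $B'$-algebra $R'$ with $R/\pi^{m+1}\simeq R'/\pi'^{m+1}$ over $B/\pi^{m+1}$. For every such $R'$ we have the isomorphism (\ref{hw}).
\item[(2)] Let $A'$ be a regular flat $B'$-algebra of finite type with $A/\pi^{m+1}\simeq A'/\pi'^{m+1}$ over $B/\pi^{m+1}$. Then (\ref{hw}) holds for the henselizations $R$ and $R'$ of $A$ and $A'$ along the special fibres.
\end{enumerate}
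\end{Corollary}
\begin{proof}
The ring $B/\pi^{m+1}$ is killed by $p$, so an isomorphism as in the statement exists by Cohen's structure theorem. In both cases (\ref{hw}) follows from Theorem \ref{rig} and Lemma \ref{ind}(1), with $t=\pi^m$.

It remains to construct $R'$ in (1). Write the local ring of $A$ as $B[X]_{\mathfrak q}/(g)$, where $g$ is part of a regular system of parameters. Reduce $g$ modulo $\pi^{m+1}$ and lift it to a sequence $g'$ in the corresponding local ring $B'[X]_{\mathfrak q'}$. Since $m+1\geq2$, the sequence $g'$ is again part of a regular system of parameters. Let $R'$ be the henselization of the quotient by $g'$. It is regular. It is flat over $B'$ because $\pi'$ is non-zero in $R'/\pi'^{m+1}\simeq R/\pi^{m+1}$.
\end{proof}

\begin{Theorem}\label{ev}
The assertions of Theorem \ref{iev} hold.
\end{Theorem}
\begin{proof}
Let $R$ be the henselized local ring of $X$ at the image under $f$ of the closed point, and let $t$ be an equation of $D$. By Proposition \ref{codim}, applied before henselizing, $\chi$ lies in $\fil^n(R,t)$. This gives (1). In (2), the maps $f$ and $f'$ give morphisms $R\to S$ which induce the same congruence. So (2) follows from Theorem \ref{main}(1).

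In (3) we may assume that $s\in\mathfrak n$. Choose a model $(R_0,\chi_0)$ of $\chi\in\fil^n(R,t)$. By Lemma \ref{ind}(2), the two morphisms $R_0\to S$ come from morphisms $f_0,f_0'$ to a framed triple $(S_0,J_0,s_0)$, with $s_0\in J_0$ and $f_0\equiv f_0'$ modulo $s_0$. They induce the same map $\bar R_0\to\bar S_0$. Hence $\partial f_0^*\chi_0=\partial f_0'^*\chi_0$ by Proposition \ref{pull}(3). The localization sequence for $S$ gives the claim.
\end{proof}

\begin{Remark}\label{sharp}
The following examples show that Theorem \ref{main} is sharp. We take $r=1$.

(1) \textit{The modulus.} Let $R=\F_p[[\pi]]$, $n=0$ and $t=\pi^m$, where $m\geq2$ and $p\nmid m-1$. The Artin--Schreier class $\chi$ of $\pi^{1-m}$ has Swan conductor $m-1$, so it lies in $\fil^0(R,t)$. The automorphism $\pi\mapsto\pi+\pi^m$ is the identity modulo $t$. It changes $\chi$ by the non-zero class of $1-m\in\F_p$. So $t\m$ cannot be replaced by $t$.

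(2) \textit{Regularity.} Let $R=\F_p[[x,t]]/(x^2-xt^2)$ and $S=\F_p[[t]]$. Then $R[1/t]=S[1/t]\times S[1/t]$. Let $\chi_0\in\HO^1(S,\Z/p)$ be non-zero. Since $\sw(\chi_0)=0$, the product of $\chi=(\chi_0,0)$ with $\{1+tT\}$ vanishes on $R[T]^h[1/t]$. So $\chi\in\fil^0(R,t)$. The morphisms $x\mapsto0$ and $x\mapsto t^2$ from $R$ to $S$ induce the same congruence, but they send $\chi$ to $\chi_0$ and to $0$.

(3) \textit{The degree.} In degree $n=1$ and for $t=1$, the group $\HO^1(R,\T_1(1))=R^\times/p$ of a local domain is not determined by the residue field. For degree $n+2$, take $n=0$ and a finite extension $K$ of $\mathbb{Q}_p(\mu_p)$ with $e\geq2$ and residue field $\F_q$. After trivializing $\mu_p$, the non-zero group $\HO^2(K,\Z/p)$ is generated by $\{\pi\}\cup\chi_0$ with $\chi_0$ unramified. This class is killed by $\{1+\pi T\}$. On the other hand $\HO^2(\F_q((\pi)),\Z/p)=0$, although the two valuation rings are isomorphic modulo $\pi^2$.
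\end{Remark}

\end{document}
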